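Claude

*Autonomous unpublished manuscript*

**Exponentially long crossovers in the Newman–Swift interface:** Newman and Swift [1] found that the measured growth exponent of a lattice Kardar-Parisi-Zhang (KPZ) interface in $d\ge2$ falls as the noise concentrates near the ends of its support. They asked whether this signals non-universality or an exponentially long crossover. Chaté, Chen and Tang [2] attributed it to directed percolation. The Reply [3] accepted that the height distribution relaxes slowly, but left open whether the width does too. We prove that the mean height and the width both cross over, at two different exponentially large times. We also find the exact exponential rate at which the KPZ amplitude vanishes.

The model starts flat on $\mathbb Z^d$ and evolves by
$$h(x,t+1)=\max_{|y-x|\le1}\,[h(y,t)+\xi(y,t)].\tag{1}$$
Here $|\cdot|$ is the $\ell^1$ norm, and the $\xi$ are independent with density $\frac{1+\alpha}2(1-|\xi|)^\alpha$ on $[-1,1]$. Put $\varepsilon=1+\alpha$ and reverse time. Give each site $(s,x)\in\mathbb Z\times\mathbb Z^d$ an independent uniform *label* $U\in(0,1)$ and the *cost* $1-\xi=f(U)$, where
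$$f(u)=(2u)^{1/\varepsilon}\quad(u\le\tfrac12),\qquad f(u)=2-(2-2u)^{1/\varepsilon}\quad(u>\tfrac12).\tag{2}$$
A path advances one layer $s$ per step and moves by at most one in $x$. It pays for every site after its first. Let $X_t$ be the least cost of a $t$-step path from the origin. Then $X_t$ has the law of $t-h(0,t)$, and the width is its standard deviation, $W(t)=\mathrm{sd}(X_t)$. For $k<t$, $X_k$ involves only the last $k$ steps of growth. Write $X_t^0$ for the case $\alpha=-1$, in which $f$ takes the values $0$ and $2$.

Call a site $p$-open if $U\le p$. Let $\theta(p)$ be the probability of an infinite open path from the origin, and let $p_c$ be the percolation threshold. Set
$$a=(2p_c)^{1/\varepsilon},\qquad k_0=\lceil\varepsilon^{-2}\rceil .$$

**Theorem.** *Let $d\ge2$. Then $p_c<1/2$, and there is $\beta_0>0$, depending only on $d$, such that for each $\eta\in(0,1)$, all sufficiently small $\varepsilon$ and all $t\ge12k_0$,*
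$$a^{1+\eta}\,t\le EX_t\le EX_{k_0}+a^{1-\eta}\,t,\tag{3}$$
$$a^{1+\eta}\,t^{\beta_0}\le \mathrm{sd}(X_t-X_{k_0})\le a^{1-\eta}\,t^{1/2}\log t.\tag{4}$$
*Moreover, $X^0_t$ converges in $L^2$ to a non-constant limit $X^0_\infty$. As $\varepsilon\to0$, for every $\lambda>0$,*
$$\max_{t\le12k_0}\|X_t-X^0_t\|_2\to0,\qquad P(X_{k_0}\le e^{-\lambda/\varepsilon})\to\theta(e^{-\lambda}/2).\tag{5}$$

Thus the height splits into a local part of order one and a bulk part of amplitude $a^{1+o(1)}$. Let $t_h$ and $t_W$ be the first times at which the mean height and the width differ by $1$ from their values at $\alpha=-1$. The theorem and the triangle inequality give
$$t_h=a^{-1+o(1)},\qquad a^{-2+o(1)}\le t_W\le a^{-1/\beta_0+o(1)}.\tag{6}$$
In particular, $\log t_W$ is of exact order $1/(1+\alpha)$. Throughout the window $12k_0\le t\le a^{-2+\eta}$, the width converges uniformly to the constant $\mathrm{sd}(X^0_\infty)$. An exponent fitted over any decade of this window therefore tends to zero as $\alpha\to-1$. Yet the lower asymptotic exponent, $\liminf_{t\to\infty}\log W/\log t$, remains at least $\beta_0$.

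The theorem also describes the height distribution during the crossover. Take $t=\lceil a^{-\mu}\rceil$ with $0<\mu<2$, and put $m_t=E(X_t-X_{k_0})$. By (4), (5), Chebyshev's inequality and the continuity of $\theta$,
$$P(|X_t-m_t|\le e^{-\lambda/\varepsilon})\to\theta(e^{-\lambda}/2),\qquad 0<\lambda<(1-\tfrac\mu2)\log\tfrac1{2p_c}.$$
The distribution is spread over a continuum of exponentially separated scales. This is a precise, transient form of the more complicated scaling suggested in [3].

The percolative mechanism is due to [2], and was studied further by numerical and scaling arguments [4]. We know of no earlier proof of its time scales. The usual martingale estimate gives only $W\le C\sqrt t$, which misses the factor $a$. The published lower bounds on fluctuations known to us diverge only for $d=1$ [5].

For the upper bounds we use the restart method of oriented percolation [6] and repair paths through the coupled zone, as Fukushima and Junk do [7]. We combine these with a comparison in the spirit of Dekking and Host [8]. For the lower bound in (4) we use an entropy argument that keeps track of $\varepsilon$. The proof rests on the following eight facts. Constants $c,C$ may depend on $d$ and $\eta$, but never on $\varepsilon$ or $t$.

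1) *Known percolation estimates apply at $p=1/2$.* Let $\tau$ be the first $n$ for which no open $n$-step path leaves the origin. For $p<p_c$, $P(\tau>n)\le Ce^{-cn}$ [9]. For $p>p_c$ there is $\rho\in(0,1/2]$ such that, for $|y|\le2\rho n$,
$$P(n<\tau<\infty)\le Ce^{-cn},\tag{7}$$
$$P\big(\tau=\infty,\ (n,y)\text{ is reached by an open path from layer }0\text{ but not from the origin}\big)\le Ce^{-cn}.\tag{8}$$
Also, $\theta$ is continuous. These three statements are in Sec. 4.2 of [10], where the drift vector can be taken to be zero because our steps are symmetric.

To see that $p_c<1/2$, project by $j=x_1+x_2$. For each occupied $j$, retain one site $x$ reached by an open path. If $j'$ has an occupied neighbour at the previous time, choose one, say $j=j'\mp1$, and declare $j'$ occupied when $x\pm e_1$ or $x\pm e_2$ is open. Different $j'$ examine disjoint sites. The result is planar oriented site percolation with parameter $1-(1-p)^2$. Its threshold is at most $0.7491$ [11], so $p_c<0.4992$.

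From now on, fix $p'<p_c<p<1/2$ by
$$f(p')=a^{1+\eta/2},\qquad b:=f(p)=a^{1-\eta/2}.$$
Neither $p$ nor $p'$ depends on $\varepsilon$. "Open" means $p$-open unless stated otherwise.

2) *A path can reach the infinite cluster at no extra cost.* Starting at a site $z$, put $r_0=0$. Let $w_i$ be the endpoint of a cheapest $r_i$-step path from $z$, with ties broken by a fixed rule. Let $\tau_i$ be the extinction time of the open cluster of $w_i$, and put $r_{i+1}=r_i+\tau_i$. Stop at the first $i$ with $\tau_i=\infty$, and call the corresponding depth $r$.

The $r_i$ are stopping times for the layers, so the successive $\tau_i$ are independent copies of $\tau$. By (7),
$$P(r>n)\le Ce^{-cn}.$$
A cheapest $r$-step path from $z$ thus continues as an infinite open path. We call this the *restart* at $z$. Costs lie in $[0,2]$ and open sites cost at most $b$, so
$$0\le X_t-X_j\le bt+2r\,1_{\{r>j\}},\qquad j\le t.\tag{9}$$
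Taking $j=k_0$ proves the upper bound in (3), since $e^{-ck_0}\le b$ for small $\varepsilon$.

Inequality (9) also holds for $X^0$ with $b=0$, which gives its $L^2$ convergence. The limit is non-constant because $P(X^0_\infty=0)=\theta(1/2)\in(0,1)$. For fixed $j$, $X_j\to X_j^0$ boundedly as $\varepsilon\to0$. Together with (9) and $k_0b\to0$, this gives the first limit in (5).

For the second limit, note that $X_{k_0}\le e^{-\lambda/\varepsilon}$ requires an $(e^{-\lambda}/2)$-open path of length $k_0$. Conversely, for fixed $q<e^{-\lambda}/2$, an infinite $q$-open path gives $X_{k_0}\le k_0(2q)^{1/\varepsilon}\le e^{-\lambda/\varepsilon}$ for small $\varepsilon$. Continuity of $\theta$ completes the proof of (5).

The restart also allows us to join paths. Fix an integer $k$. Let $L^+(z)$ be the least cost of a $k$-step path leaving $z$. Let $L^-(z')$ be the least total cost of the $k+1$ sites of a $k$-step path ending at $z'$. Let $T(z,z')$ be the least cost from $z$ to $z'$, where these sites are $n\ge Mk$ layers apart and $M\ge 2/\rho$ is a large constant. Always $T\ge L^++L^-$. If the spatial separation is at most $\rho n$, then, except with probability $Ce^{-ck}$,
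$$T(z,z')\le L^+(z)+L^-(z')+bn.\tag{10}$$

Indeed, restart forwards at $z$ and backwards at $z'$. Except with probability $Ce^{-ck}$, both depths are at most $k$. We obtain a site $w$ with an infinite open future. One step beyond the backward restart we obtain an open site $w'$ with an infinite open past. For large $M$, every possible pair $(w,w')$ lies within the cone of (8). There are at most $(Ck)^{2d+2}$ such pairs, so a union bound joins $w$ to $w'$ by an open path. This proves (10).

3) *Each layer in the bulk has an exponentially small influence.* Take
$$k=\max(k_0,\lceil C_1\log t\rceil),\qquad m=Mk,\qquad m'=\lceil2m/\rho\rceil .$$
Write $O(bk)$ for a random variable of $L^2$ norm at most $Cbk$. If $t\le m'$, (9) already gives $X_t-X_{k_0}=O(bk)$, so assume $t>m'$. We will discard at most $(Ct)^{2d}$ events, each of probability $Ce^{-ck}$, on which all quantities are at most $Ct$. For large $C_1$ their contribution is $O(bk)$.

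Let $\mathcal F_s$ be generated by the layers up to $s$. Fix $u\ge0$ with $v=u+m\le t$, and define
$$A(x)=T((0,0),(u,x))+L^+(u,x),$$
$$B(y)=L^-(v,y)+\text{least cost from }(v,y)\text{ to layer }t,$$
$$\Phi(R)=\min_{|x|\le u,\ |x-y|\le R}\,[A(x)+B(y)].$$
Then $A$ is $\mathcal F_{u+k}$-measurable and $B$ is independent of $\mathcal F_{v-k-1}$. By (10) and the lower bound $T\ge L^++L^-$,
$$\Phi(m)\le X_t\le\Phi(\rho m)+O(bk).\tag{11}$$

The two radii differ because an optimal path may move faster than we can repair it. We remove this difference by inserting extra layers. Define $B'$ as $B$, but with final layer $t+m'$, so that $B\le B'$. Define $B''$ as $B'$, but with $v$ replaced by $v+m'$. Then $B''$ has the same law as $B$ and is independent of $\mathcal F_{u+k}$.

For each $x$, the restart at $(v-2k,x)$ supplies a site $(v,y)$ with
$$|y-x|\le2k\le\rho m,\qquad L^-(v,y)+L^+(v,y)\le(2k+1)b.$$
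If $|y'-x|\le m$, then $|y-y'|\le\rho m'$. Hence (10) gives
$$B(y)\le B'(y)\le B''(y')+(2k+1+m')\,b .$$
Add $A(x)$, minimize, and take conditional expectations:
$$E[\Phi(\rho m)\mid\mathcal F_{u+k}]\le E[\Phi(m)\mid\mathcal F_{u+k}]+O(bk).$$
With (11), this shows that
$$E[X_t\mid\mathcal F_s]=E[\Phi(m)\mid\mathcal F_{u+k}]+O(bk),\qquad u+k\le s<v-k.$$

Choosing $u=s-1-k$, we see that each martingale increment $E[X_t|\mathcal F_s]-E[X_t|\mathcal F_{s-1}]$ with $k<s\le t-m$ is $O(bk)$. Choosing $u=0$ gives
$$E[X_t\mid\mathcal F_k]=X_k+\text{constant}+O(bk).$$
For the remaining layers, restart the optimal $(t-m)$-step path $k$ steps before its end, using a union bound over that site. This gives $X_t-X_{t-m}=O(bk)$, and hence $X_t-E[X_t|\mathcal F_{t-m}]=O(bk)$. Finally, $X_k-X_{k_0}=O(bk)$ by (9). Orthogonality of martingale increments yields
$$\mathrm{sd}(X_t-X_{k_0})\le Cbk\sqrt t .$$
Since $k\le C\varepsilon^{-2}\log t$, this is the upper bound in (4).

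4) *The optimal path must often use labels above $p'$.* Let $\gamma$ be the almost surely unique optimal path for $X_t$. Let $\Psi\ge0$ depend on the labels in layers $1,\dots,\ell$, and let $\Psi_u$ be its translate to $(u,\gamma_u)$. Then
$$\frac1{t-\ell+1}\sum_{u=0}^{t-\ell}E\Psi_u\le d\log(3\ell)+\log Ee^{\Psi}.\tag{12}$$
To prove this, consider the $n$ values of $u$ in one residue class modulo $\ell$. Their positions $\gamma_u$ have at most $(3\ell)^{dn}$ possibilities, and for fixed positions the translates are independent. Thus $E\exp\sum\Psi_u\le[(3\ell)^dEe^\Psi]^n$. Apply Jensen's inequality and sum over the classes.

Take $\Psi=c\ell\,1_{\{\tau>\ell\}}$ at the subcritical level $p'$, so that $Ee^\Psi\le C$. The expected fraction of windows $(u,u+\ell]$ in which $\gamma$ is $p'$-open is then at most $C\ell^{-1}\log(3\ell)$. For a large fixed $\ell$ this is below $1/2$. Therefore
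$$\ell\,EX_t\ge f(p')(t-\ell+1)/2,$$
which proves the lower bound in (3).

5) *Two weakly dependent stretches of $\gamma$ fluctuate more than one.* For a set of times $D$, let $\mathcal O_D$ be generated by $\gamma$ and all costs except those at $(s,\gamma_s)$, $s\in D$. Given $\mathcal O_D$, the hidden costs have a density. Let $g_D$ be the conditional density of $X_t$, and put
$$\Sigma(D)=-E\log g_D(X_t).$$
This conditional differential entropy increases with $D$. It is bounded above because $X_t$ is bounded, and below by point 8.

Split $D=(u,u+3\ell]$ into thirds $D_1,D_0,D_2$, with $D_0$ in the middle. Let $S_i$ be the cost of $\gamma$ in $D_i$. With $I$ denoting mutual information, set
$$J(D)=I(S_1;S_2\mid\mathcal O_{D_1\cup D_2}).$$
We claim that
$$\Sigma(D)\ge\frac13\sum_{i=0}^2\Sigma(D_i)+\frac{e^{-4J(D)}}{1536}.\tag{13}$$

First consider any pair $(S_1,S_2)$ with a density. Put $S=S_1+S_2$, $\iota=I(S;S_1)+I(S;S_2)$ and $\delta=\sqrt{2\iota}$. Let $q_-<q_+$ be the lower and upper quartiles of $S$. By Pinsker's inequality, conditioning on $S\ge q_+$ or on $S\le q_-$ changes the law of either $S_i$ by at most $\delta$ in total variation. Hence
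$$\begin{aligned}P(S_1\le x)&\le P(S_2\ge q_+-x\mid S\ge q_+)+\delta\\&\le P(S_2\ge q_+-x\mid S\le q_-)+3\delta\\&\le P(S_1\le x-q_++q_-)+4\delta .\end{aligned}$$
The event $q_-<S_1+S_2\le q_+$ therefore has probability at most $4\delta$ under the product of the marginals. Under the joint law it has probability $1/2$. By data processing,
$$I(S_1;S_2)\ge\tfrac12\log\frac1{4\delta}-\log2,\qquad\text{that is,}\qquad\iota\ge\frac{e^{-4I(S_1;S_2)}}{512}.$$

Apply this conditionally on $\mathcal O_{D_1\cup D_2}$, under which $X_t-S$ is fixed. We have
$$\Sigma(D)-\Sigma(D_1)\ge\Sigma(D_1\cup D_2)-\Sigma(D_1)\ge I(S;S_2\mid\mathcal O_{D_1\cup D_2}),$$
and likewise with $1$ and $2$ exchanged. Also $\Sigma(D)\ge\Sigma(D_0)$. Adding these inequalities and using Jensen's inequality proves (13).

6) *The dependence is bounded by information about the position of $\gamma$.* For $u\le w$, define
$$Y(u,w)=-\log P(\gamma_u=x\mid\mathcal F_w)\big|_{x=\gamma_u},\qquad H(u,w)=EY(u,w).$$
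Then $0\le H\le d\log(3t)$. For $D$ as above and $u\ge\ell$,
$$J(D)\le5+2\,[H(u-\ell,u)-H(u-\ell,u+2\ell)]+H(u+\ell,u+2\ell)-H(u-\ell,u).\tag{14}$$

Let $V$ be the vector of costs on $\gamma$ in $D_1$. Let $\mathcal C$ be generated by $\gamma$ up to time $u+\ell$ and all the other costs in layers up to $u+2\ell$. Let $F$, the *future*, consist of the costs in later layers. The rest of $\gamma$ is determined by $\mathcal C$ and $F$. The chain rule therefore gives $J(D)\le I(V;F\mid\mathcal C)$.

Given $\mathcal C$ and $V$, the future has its original law conditioned on a set $\mathcal E$. This is the set of futures for which the optimal path visits $(u+\ell,\gamma_{u+\ell})$. Its probability is $e^{-Y(u+\ell,u+2\ell)}$.

We approximate $\mathcal E$ by a nested family of sets. Follow $\gamma$ up to time $u+\ell$, continue optimally, and count the cost in $D_1$ as a number $z$. Let $\mathcal N_z$ be the set of futures for which this path is cheaper than every path avoiding all the sites of $\gamma$ in $D_1$. These sets are nested in $z$ and determined by $\mathcal C$. Almost surely $\mathcal E\subset\mathcal N_{S_1}$.

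For a future in $\mathcal N_{S_1}$, the optimal path meets the given segment of $\gamma$ in $D_1$. By uniqueness it agrees with $\gamma$ before that meeting, so it visits $(u-\ell,\gamma_{u-\ell})$. Consequently
$$P(\mathcal N_{S_1})\le e^{-Y(u-\ell,u+2\ell)}=\pi_0e^{Z},$$
where
$$\pi_0=e^{-Y(u-\ell,u)},\qquad Z=Y(u-\ell,u)-Y(u-\ell,u+2\ell).$$
Note that $\pi_0$ is $\mathcal C$-measurable.

For $j\ge0$, let $\mathcal N^{(j)}$ be the union of those $\mathcal N_z$ whose probability is at most $e^j\pi_0$. By nesting, its probability obeys the same bound. Define the $\mathcal C$-measurable law
$$Q=\sum_{j\ge0}2^{-j-1}P(\,\cdot\mid\mathcal N^{(j)}),$$
using $P$ itself in any term where the set is null. For $j=\lceil Z_+\rceil$ we have $\mathcal E\subset\mathcal N^{(j)}$, and so
$$\log\frac{dP(\cdot\mid\mathcal E)}{dQ}\le(1+\log2)\,j+\log2+Y(u+\ell,u+2\ell)-Y(u-\ell,u).$$
The information $I(V;F\mid\mathcal C)$ is at most the mean relative entropy of $P(\cdot\mid\mathcal E)$ with respect to any such $Q$. Summing over the values of $\gamma_{u-\ell}$ gives $Ee^{-Z}\le1$. Hence $EZ\ge0$, $EZ_-\le1$ and $Ej\le EZ+2$. This proves (14).

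7) *These bounds telescope over scales.* Fix a constant $\ell_0$, to be chosen in point 8. Let $n=3^N\ell_0$ be the largest number of this form not exceeding $t/4$. Then $n>t/12\ge k_0$. For small $\varepsilon$ we also have $N\ge\frac12\log_3t$.

Choose an integer $o$ uniformly in $[n,2n)$ and subdivide $(o,o+n]$ into thirds $N$ times. Let $\langle\cdot\rangle_j$ average over $o$ and over the blocks of length $3^j\ell_0$. By (13) and convexity,
$$\langle\Sigma\rangle_N\ge\langle\Sigma\rangle_0+\frac1{1536}\sum_{j=1}^Ne^{-4\langle J\rangle_j}.$$

Let $\nu$ be the law of $o+o'$, with $o'$ independent and uniform in $[0,n)$. Let $G(\ell)$ be the $\nu$-average over $u$ of $H(u,u+\ell)$. If $u$ is the left end of a random block of length $3\ell$, adding a uniform integer in $[0,3\ell)$ gives exactly the law $\nu$. Shifting $u$ by $i$ changes its law by at most $|i|/n$ in total variation. The laws of $u\pm\ell$ are therefore within $4\ell/n$ of $\nu$. With $\ell=3^{j-1}\ell_0$, (14) gives
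$$\langle J\rangle_j\le5+2\,[G(\ell)-G(3\ell)]+24\,d\,\frac{\ell}{n}\log(3t).$$
Summing over $j$,
$$\sum_{j=1}^N\langle J\rangle_j\le5N+14\,d\log(3t).$$
The average of the $\langle J\rangle_j$ is thus bounded by a constant depending only on $d$. By convexity, $\langle\Sigma\rangle_N\ge\langle\Sigma\rangle_0+\beta_0\log t$ for some $\beta_0=\beta_0(d)>0$.

Since $o>k_0$, the variable $X_{k_0}$ is measurable with respect to $\mathcal O_{(o,o+n]}$. Hence $\langle\Sigma\rangle_N$ is at most the differential entropy of $X_t-X_{k_0}$. The Gaussian maximizes entropy at fixed variance, so
$$\sqrt{2\pi e}\;\mathrm{sd}(X_t-X_{k_0})\ge e^{\langle\Sigma\rangle_0}\,t^{\beta_0}.\tag{15}$$

8) *The entropy at the smallest scale supplies the amplitude $a$.* Let $U_s$ be the label at $(s,\gamma_s)$. For any label put
$$\zeta=-\log\big(2\min(U,1-U)\big),$$
which at a fixed site is a standard exponential variable. Lowering $U_s$ keeps $\gamma$ optimal. Given $\mathcal O_{\{s\}}$, this label is therefore uniform on an interval with left end $0$. By (2),
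$$\frac1{g_{\{s\}}(X_t)}\ge U_sf'(U_s)\ge\varepsilon^{-1}e^{-\zeta_s/\varepsilon}.$$
For $s\in D$, conditioning on $\mathcal O_{\{s\}}$ shows that $E[g_D(X_t)/g_{\{s\}}(X_t)]\le1$. Bound the maximum of these ratios by their sum and apply Jensen's inequality. For a block of length $\ell_0$ this gives
$$\Sigma(D)\ge-\varepsilon^{-1}E\min_{s\in D}\zeta_s-\log(\varepsilon\ell_0).\tag{16}$$

Put $\kappa=\log(1/2p_c)$ and $z_0=\log(2d+1)$. Let $E_1$ be the event that $\gamma$ is $p'$-open throughout $D$. Let $E_2$ be the event that it has a label above $1/2$ in $D$. If neither occurs, some label lies in $(p',1/2]$. Therefore
$$\min_D\zeta_s\le(1+\tfrac\eta2)\kappa+z_0(1_{E_1}+1_{E_2})+(\min_D\zeta_s-z_0)_+ .$$

The left end of a random block has mass at most $12/t$ at any point, so (12) applies to the averages $\langle\cdot\rangle_0$ at the price of a factor $12$. The three error terms are bounded as follows.

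By point 4, $\langle P(E_1)\rangle_0\le C\ell_0^{-1}\log(3\ell_0)$.

For the last term, take $\Psi=\frac{\ell_0}2\max_\pi(\min_\pi\zeta-z_0)_+$, where $\pi$ ranges over the $\ell_0$-step paths from the origin. A union bound gives $P(\Psi>z)\le e^{-2z}$, so $Ee^\Psi\le2$. By (12), this term also has average at most $C\ell_0^{-1}\log(3\ell_0)$.

A label above $1/2$ costs more than $1$. Thus $\langle P(E_2)\rangle_0\le12\ell_0EX_t/t$. By (9), this tends to zero as $\varepsilon\to0$, uniformly in $t\ge12k_0$.

Choose $\ell_0$ large and then $\varepsilon$ small. We obtain $\langle E\min_D\zeta_s\rangle_0\le(1+3\eta/4)\kappa$. Since $a=e^{-\kappa/\varepsilon}$, (15) and (16) prove the lower bound in (4). The theorem follows. ∎

Newman and Swift doubted that percolation matters for $\alpha\ge0$ [3], and the same estimates support them in one respect. Repeat points 5–8 for $X_t$ itself with $\ell_0=1$, bounding the mean of $\zeta_s$ by (12) with $\Psi=\frac12\max_{|x|\le1}\zeta(1,x)$. For every $\alpha>-1$ and all $t\ge t_0(d)$ this gives
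$$W(t)\ge c\,\varepsilon^{-1}e^{-C/\varepsilon}\,t^{\beta_0}.$$
For $\alpha\ge0$ the prefactor is at least a constant times $\mathrm{sd}(\xi)$. In a fixed dimension, the width therefore has no plateau of diverging length in that range.

These results do not prove that the asymptotic exponent is independent of $\alpha$. Our $\beta_0$ is far below the numerical value $0.24$ for $d=2$, the two bounds on $t_W$ involve different powers of $a$, and we give no numerical estimate at $\alpha=-1/2$. If the bulk fluctuations scale as $a^{1+o(1)}t^\beta$ with a universal $\beta$, then $t_W=a^{-1/\beta+o(1)}$. Establishing that scaling remains open. What is proved is that the fall of the measured exponent towards zero, as $\alpha\to-1$, is a crossover of duration $\exp[\Theta(1/(1+\alpha))]$ and does not persist asymptotically.

PACS numbers: 05.40.+j

[1] T. J. Newman and M. R. Swift, Phys. Rev. Lett. **79**, 2261 (1997).

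[2] H. Chaté, Q.-H. Chen and L.-H. Tang, Phys. Rev. Lett. **81**, 5471 (1998); cond-mat/9809184.

[3] T. J. Newman and M. R. Swift, Phys. Rev. Lett. **81**, 5472 (1998); cond-mat/9810227.

[4] T. Halpin-Healy and R. Novoseller, cond-mat/0004251; E. Perlsman and S. Havlin, cond-mat/9904106; A. Hansen and J. Kertész, cond-mat/0402430. For the smooth phase, see also J. Kertész and D. E. Wolf, Phys. Rev. Lett. **62**, 2571 (1989).

[5] C. M. Newman and M. S. T. Piza, Ann. Probab. **23**, 977 (1995); E. Bates and S. Chatterjee, arXiv:1810.03656; M. Damron, J. Hanson, C. Houdré and C. Xu, arXiv:1810.08270.

[6] R. Durrett, Ann. Probab. **12**, 999 (1984).

[7] R. Fukushima and S. Junk, *Number of paths in oriented percolation as zero temperature limit of directed polymer*, arXiv:2103.13687.

[8] F. M. Dekking and B. Host, Probab. Theory Relat. Fields **90**, 403 (1991).

[9] M. V. Menshikov, Soviet Math. Dokl. **33**, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

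[10] I. Hartarsky and R. Szabó, *Generalised oriented site percolation*, arXiv:2103.15621. For our neighbourhood these results go back to Bezuidenhout and Grimmett, Durrett and Griffeath, and Grimmett and Hiemer; see the references there.

[11] P. Balister, B. Bollobás and A. Stacey, Random Struct. Algorithms **5**, 573 (1994).
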